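\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\csf}{\mathsf{csf}}
\newcommand{\asc}{\mathsf{asc}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}

\title[Flow-up classes and the Shareshian-Wachs conjecture]{Flow-up classes, principal specialization and the generalized Shareshian-Wachs conjecture}
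\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generalized Shareshian-Wachs conjecture, a theorem of Kiem and Lee which expresses the $S_n$-representation on the cohomology of a generalized Hessenberg variety by the chromatic quasi-symmetric function of a weighted graph. The ordinary Shareshian-Wachs conjecture is a special case and is not assumed. We show that each proper coloring contributes a regular representation of a Young subgroup to the cohomology, which gives an inequality between the two sides. The substitution $x_k=q^{k-1}$ then forces equality.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Regular semisimple Hessenberg varieties are smooth subvarieties of the flag variety \cite{DMPS} whose cohomology carries an action of the symmetric group $S_n$, found by Tymoczko \cite{Tym}. Shareshian and Wachs \cite{SW} conjectured that, up to a sign twist, the graded character of this action is the chromatic quasi-symmetric function of a unit interval graph. The conjecture was first proved in \cite{BC,GP}. Kiem and Lee \cite{KL} extended it to Hessenberg varieties in partial flag varieties, where the graphs acquire weights (Theorem \ref{main}).

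Several proofs are known. Brosnan and Chow \cite{BC} pass to singular Hessenberg varieties by the local invariant cycle theorem. Guay-Paquet \cite{GP} decomposes the equivariant cohomology recursively and applies the universal property of the Hopf algebra of quasi-symmetric functions. Character formulas in other Lie types have recently been obtained from character sheaves (see \cite{BHL}). The most elementary proofs we know of rest on a three-term relation among Hessenberg functions, the modular law. It was established for the cohomology by perverse sheaves in \cite{PS}, by blowups in \cite{KL}, and by blowups of GKM graphs in \cite{HMS}. These proofs also require the modular law for colorings, the values of both sides on disjoint unions of complete graphs, and the theorem of Abreu and Nigro \cite{AN} that such values determine a solution. The weighted case is deduced afterwards from the unweighted one.

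In this paper, we prove the weighted statement directly, working with one variety and one graph throughout. There are two steps. First, the coefficient of a monomial on the geometric side is the multiplicity of the sign representation of a Young subgroup. We choose a basis of the cohomology which contains a free orbit of this subgroup for each proper coloring with the given monomial (Proposition \ref{regular}). Hence the geometric side minus the combinatorial side has nonnegative coefficients. Second, we put $x_k=q^{k-1}$. The combinatorial side becomes an explicit product (Lemma \ref{pscolor}), and a divisibility argument bounds the geometric side by the same product (Lemma \ref{psgeom}). So the difference is zero.

From geometry we need only the theorems of Bia\l ynicki-Birula and Goresky-Kottwitz-MacPherson (Theorem \ref{standard}), which already underlie the definition of the Tymoczko action. We use no induction on Hessenberg functions, no relation between different varieties, and no earlier result on chromatic quasi-symmetric functions, not even their symmetry.

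The closest earlier proof is that of \cite{GP}, and for unweighted graphs the individual steps have precedents in \cite{GP,CHL,SW,Kas} (Remarks \ref{r:flow} and \ref{r:ps}). What is new, to our knowledge, is that an inequality and a single specialization suffice.

We work over $\CC$ and take cohomology with rational coefficients. Degrees are halved, so that $H^{2k}$ has degree $k$. For a graded vector space $U$, we put $P(U)=\sum_k(\dim U_k)q^k$. Inequalities between power series are coefficientwise. We write $\N=\{1,2,\cdots\}$ and $[n]=\{1,\cdots,n\}$.

\bigskip

\section{Generalized Hessenberg varieties}\label{s:hess}

In this section, we define the two sides of the conjecture and describe the equivariant cohomology. This material is known \cite{DMPS,Tym,KL}. We include a proof so that the paper depends on no result about Hessenberg varieties.

\subsection{Varieties and weighted graphs}

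Fix integers $0=i_0<i_1<\cdots<i_r<i_{r+1}=n$, and let $I=\{i_1,\cdots,i_r\}$ and $J=I\cup\{n\}$. Let $\Fl_I(n)$ be the variety of flags $(V_i)_{i\in J}$ in $\CC^n$ with $\dim V_i=i$. Fix a matrix $s=\diag(s_1,\cdots,s_n)$ with distinct diagonal entries.

\begin{definition}[\cite{KL}]
A \emph{generalized Hessenberg function} is a weakly increasing map $h:J\to J$ with $h(i)\ge i$ for all $i$. Its \emph{generalized Hessenberg variety} is
\[X_h=\{(V_i)_{i\in J}\in\Fl_I(n)~:~sV_i\subset V_{h(i)}\text{ for all }i\in J\}.\]
\end{definition}

\begin{definition}[\cite{KL,Hwa}]
The \emph{weighted graph} of $h$ has vertex set $J$, weights $w(i_k)=i_k-i_{k-1}$, and edge set
\[E=\{(i,j)\in J\times J~:~i<j\le h(i)\}.\]
A \emph{proper coloring} $\gamma$ assigns to each $i\in J$ a set $\gamma(i)\subset\N$ of $w(i)$ colors, so that $\gamma(i)\cap\gamma(j)=\emptyset$ for $(i,j)\in E$. Put
\[x_\gamma=\prod_{i\in J}\prod_{k\in\gamma(i)}x_k,\qquad
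\asc(\gamma)=\sum_{(i,j)\in E}|\{(k,l)\in\gamma(i)\times\gamma(j):k<l\}|.\]
The \emph{chromatic quasi-symmetric function} is the sum
$\csf_q(h)=\sum_\gamma q^{\asc(\gamma)}x_\gamma$
over all proper colorings.
\end{definition}

The ordinary case is $I=[n-1]$, where all the weights are $1$. From now on $h$ is fixed, and we let
\begin{equation}\label{e:d}
d=\sum_{(i,j)\in E}w(i)w(j)=\sum_{i\in J}w(i)(h(i)-i).
\end{equation}

\subsection{Fixed points and the Tymoczko action}

The diagonal torus $T=(\CC^*)^n$ commutes with $s$ and hence acts on $X_h$. Let
\[R=H_T^*(\mathrm{pt})=\QQ[t_1,\cdots,t_n],\qquad \mathbf{m}=(t_1,\cdots,t_n),\qquad \deg t_a=1.\]
We use the following general facts.

\begin{theorem}\label{standard}
Let $X$ be a smooth projective variety, possibly disconnected, on which $T$ acts with finitely many orbits of dimension at most one.
\begin{enumerate}
\item \cite{BB1,BB2} Choose a one-parameter subgroup of $T$ whose fixed locus is $X^T$. Then $X$ has no odd cohomology, and $\dim H^{2k}(X)$ is the number of fixed points at which this subgroup has exactly $k$ positive tangent weights.
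\item \cite{GKM} The $R$-module $H^*_T(X)$ is free, and $H^*(X)=H^*_T(X)/\mathbf{m}H^*_T(X)$. Restriction to $X^T$ identifies $H^*_T(X)$ with the set of tuples $(p_v)_{v\in X^T}$ of elements of $R$ such that $p_u-p_v$ is divisible by the weight of each one-dimensional orbit whose closure contains $u$ and $v$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be the set of maps $v:[n]\to J$ with $|v^{-1}(i)|=w(i)$ for all $i\in J$, written as words $v(1)\cdots v(n)$. The $T$-fixed points of $\Fl_I(n)$ are the coordinate flags
\[V^v_i=\mathrm{span}\{e_a~:~v(a)\le i\},\qquad v\in\Omega,\]
and they all lie in $X_h$. Permutation matrices act transitively on them, by $\sigma v=v\circ\sigma^{-1}$. For $v\in\Omega$, define
\[E(v)=\{(a,b)\in[n]\times[n]~:~(v(a),v(b))\in E\},\]
\[A(v)=\{(a,b)\in E(v)~:~a<b\},\qquad \Delta_v=\prod_{(a,b)\in A(v)}(t_b-t_a).\]
Then $|E(v)|=d$ and $E(\sigma v)=\sigma E(v)$. Since $E(v)$ never contains both $(a,b)$ and $(b,a)$, the linear forms $t_b-t_a$ for $(a,b)\in E(v)$ are pairwise coprime. We denote the transposition of $a$ and $b$ by $\tau_{ab}$, and we abbreviate
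\[H=H^*(X_h),\qquad M=H^*_T(X_h).\]

\begin{proposition}\label{gkm}
The variety $X_h$ is smooth and has no odd cohomology. The $R$-module $M$ is free with $M/\mathbf{m}M=H$, and
\begin{equation}\label{e:betti}
P(H)=\sum_{v\in\Omega}q^{|A(v)|},
\end{equation}
\begin{equation}\label{e:gkm}
M=\{p\in R^\Omega~:~t_b-t_a\text{ divides }p_v-p_{\tau_{ab}v}\text{ for }v\in\Omega,\ (a,b)\in E(v)\}.
\end{equation}
\end{proposition}

\begin{proof}
The variety $\Fl_I(n)$ is covered by the affine charts $y\mapsto(1+y)V^v$ for $v\in\Omega$, where $y$ runs over the matrices with $y_{ba}=0$ unless $v(a)<v(b)$. The torus scales $y_{ba}$ with weight $t_b-t_a$. So the one-dimensional orbits in the chart are the punctured coordinate axes, and the closure of the $y_{ba}$-axis joins $v$ to $\tau_{ab}v$. In this chart, $X_h$ is defined by
\[\big((1+y)^{-1}s(1+y)\big)_{ba}=0\quad\text{whenever }v(b)>h(v(a)).\]
The linear parts $(s_b-s_a)y_{ba}$ of these equations are independent. Hence $X_h$ is smooth at $v$, with tangent weights $t_b-t_a$ for $(a,b)\in E(v)$. The singular locus is thus a projective $T$-variety without fixed points, so it is empty.

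On the $y_{ba}$-axis we have $(1+y)^{-1}s(1+y)=s+(s_b-s_a)y$, so this axis lies in $X_h$ exactly when $(a,b)\in E(v)$. Now apply Theorem \ref{standard} with the subgroup $z\mapsto\diag(z,z^2,\cdots,z^n)$, which scales $y_{ba}$ with weight $b-a$.
\end{proof}

Let $S_n$ act on $R$ by $\sigma(t_a)=t_{\sigma(a)}$. The \emph{Tymoczko action} is given by
\begin{equation}\label{e:dot}
(\sigma\cdot p)_{\sigma v}=\sigma(p_v).
\end{equation}
It preserves \eqref{e:gkm} because $E(\sigma v)=\sigma E(v)$. It satisfies $\sigma\cdot(gp)=\sigma(g)(\sigma\cdot p)$ for $g\in R$, so it descends to $H$.

\begin{definition}
With $\ch$ denoting the Frobenius characteristic, we put
\[\cF(h)=\sum_{k\ge0}\ch\big(H^{2k}(X_h)\big)q^k.\]
\end{definition}

\bigskip

\section{The generalized Shareshian-Wachs conjecture}\label{s:proof}

In this section, we prove the following theorem, which is \cite[Theorem 4.6]{KL}. Let $\omega$ be the involution of the ring of symmetric functions which exchanges the elementary symmetric functions $\mathsf{e}_\lambda$ and the complete ones $\mathsf{h}_\lambda$.

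\begin{theorem}[Generalized Shareshian-Wachs conjecture]\label{main}
Every generalized Hessenberg function $h$ satisfies
\[\csf_q(h)=\omega\cF(h).\]
\end{theorem}

We write the monomials of degree $n$ as $x_c=x_{c_1}\cdots x_{c_n}$, where $c$ always denotes a weakly increasing sequence $(c_1,\cdots,c_n)\in\N^n$. The stabilizer of $c$ is a Young subgroup $S_c\subset S_n$. For a representation $U$ of a subgroup $G\subset S_n$, let
\[\Alt_G U=\{u\in U~:~\sigma u=\sgn(\sigma)u\text{ for all }\sigma\in G\}.\]
Let $U$ be a representation of $S_n$, and let $\lambda$ be the type of $S_c$. The coefficient of $x_c$ in $\omega\ch U$ is $\langle\omega\ch U,\mathsf{h}_\lambda\rangle=\langle\ch U,\mathsf{e}_\lambda\rangle$, which equals $\dim\Alt_{S_c}U$ by Frobenius reciprocity \cite[I.4, I.7]{Mac}. Hence
\begin{equation}\label{e:monomial}
\omega\cF(h)=\sum_cP(\Alt_{S_c}H)\,x_c.
\end{equation}

The \emph{principal specialization} $\ps$ is the substitution $x_k=q^{k-1}$ for $k\in\N$, with the same $q$ that records the degree. Only finitely many $x_c$ are sent to a given power of $q$. So $\ps$ sends any series $\sum_cg_cx_c$ with $g_c\in\Z[q]$ to a well defined element of $\Z[[q]]$.

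\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\omega\cF(h)-\csf_q(h)$. The regular representation of $S_c$ contains the sign representation once, so $D\ge0$ by \eqref{e:monomial} and Proposition \ref{regular} below. By Lemmas \ref{pscolor} and \ref{psgeom} below, $\ps D\le0$. As nonnegative coefficients cannot cancel under $\ps$, we conclude that $D=0$.
\end{proof}

\subsection{Flow-up classes and proper colorings}

In this subsection, we construct the classes which give $D\ge0$.

Let $\prec$ be a total order on $\Omega$ such that
\begin{equation}\label{e:order}
\tau_{ab}v\prec v\quad\text{for all }v\in\Omega\text{ and }(a,b)\in A(v).
\end{equation}
A \emph{flow-up class at $v$} is a homogeneous $f\in M$ with $f_v=\Delta_v$ and $f_u=0$ for all $u\prec v$. Its degree is $|A(v)|$.

\begin{lemma}\label{flow}
There is a flow-up class at every $v\in\Omega$. Any choice of one flow-up class at each $v$ maps to a basis of $H$.
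\end{lemma}

\begin{proof}
The submodules $M_v=\{p\in M:p_u=0\text{ for }u\prec v\}$ filter $M$. The successive quotients are the homogeneous ideals $K_v=\{p_v:p\in M_v\}$ of $R$. By \eqref{e:gkm} and \eqref{e:order}, we have $K_v\subset\Delta_vR$. On the other hand, the freeness of $M$ and \eqref{e:betti} give
\[\sum_vP(K_v)=P(M)=P(H)P(R)=\sum_vP(\Delta_vR).\]
Hence $K_v=\Delta_vR$ for all $v$, and flow-up classes exist. A flow-up class at $v$ generates the quotient $K_v$. So any choice of them generates $M$ and spans $H$, which has dimension $|\Omega|$.
\end{proof}

\begin{proposition}\label{regular}
Fix $c$. For the proper colorings $\gamma$ with $x_\gamma=x_c$, there are classes $\xi_\gamma\in H$ of degree $\asc(\gamma)$ such that the classes $\sigma\cdot\xi_\gamma$, for all such $\gamma$ and all $\sigma\in S_c$, are linearly independent. In particular, the $S_c$-module $H$ contains a direct sum of regular representations, one in degree $\asc(\gamma)$ for each $\gamma$.
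\end{proposition}

\begin{proof}
The function $\phi(v)=\sum_ac_av(a)$ is constant on the $S_c$-orbits in $\Omega$. List the orbits one after another so that $\phi$ weakly increases, and list the words within each orbit in decreasing lexicographic order. The resulting order $\prec$ satisfies \eqref{e:order}. Indeed, if $(a,b)\in A(v)$, then $a<b$, $v(a)<v(b)$ and
\[\phi(v)-\phi(\tau_{ab}v)=(c_b-c_a)(v(b)-v(a)).\]
If $c_a<c_b$, then $\tau_{ab}v$ lies in an earlier orbit. If $c_a=c_b$, it lies in the orbit of $v$ and is lexicographically larger than $v$.

Let $\gamma$ be a proper coloring with $x_\gamma=x_c$. In increasing lexicographic order, the $n$ pairs $(k,i)$ with $k\in\gamma(i)$ read
\[(c_1,v(1)),\ \cdots,\ (c_n,v(n))\]
for a word $v\in\Omega$. This word is strictly increasing on each interval where $c$ is constant. Hence the orbit $S_cv$ is free and $v$ is its last element. Every $u\in S_cv$ satisfies $\gamma(i)=\{c_a:u(a)=i\}$, so different colorings give different orbits. Since $\gamma$ is proper, $c_a\ne c_b$ for $(a,b)\in E(u)$, and therefore
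\[A(u)=\{(a,b)\in E(u)~:~c_a<c_b\}\quad\text{for all }u\in S_cv.\]
It follows that $|A(v)|=\asc(\gamma)$. It also follows that $A(\sigma v)=\sigma A(v)$, and hence $\Delta_{\sigma v}=\sigma(\Delta_v)$, for $\sigma\in S_c$.

Take a flow-up class $f$ at $v$, and let $\xi_\gamma$ be its image in $H$. The class $f$ vanishes on all earlier orbits and on $S_cv-\{v\}$. By \eqref{e:dot}, for $\sigma\in S_c$, the class $\sigma\cdot f$ vanishes on all earlier orbits and on $S_cv-\{\sigma v\}$, and its value at $\sigma v$ is $\Delta_{\sigma v}$. Thus $\sigma\cdot f$ is a flow-up class at $\sigma v$. As $\gamma$ and $\sigma$ vary, the words $\sigma v$ are distinct. By Lemma \ref{flow}, the classes $\sigma\cdot\xi_\gamma$ are part of a basis of $H$.
\end{proof}

\begin{example}
Let $J=[3]$ and $(h(1),h(2),h(3))=(2,3,3)$, so that the graph is a path. For $c=(1,1,2)$, the order is
\[321\prec231\prec312\prec132\prec213\prec123.\]
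The only proper coloring with monomial $x_1^2x_2$ gives the color $2$ to the middle vertex. It has one ascent, and its word is $132$. We may take $f$ with the two nonzero values $f_{132}=t_3-t_1$ and $f_{123}=t_2-t_1$. The nonzero values of $\tau_{12}\cdot f$ are then $t_3-t_2=\Delta_{312}$ at $312$ and $t_1-t_2$ at $213$. The images of $f$ and $\tau_{12}\cdot f$ span a regular representation of $S_2\times S_1$ in $H^2(X_h)$.
\end{example}

\begin{remark}\label{r:flow}
Lemma \ref{flow} is a standard part of GKM theory (cf.\ \cite{GZ}). For ordinary $h$, Cho, Hong and Lee proved that a simple transposition exchanges the Bia\l ynicki-Birula classes of two fixed points which it exchanges, provided that no $T$-invariant curve joins them \cite[Theorem B (1)]{CHL}. In that case, Proposition \ref{regular} can also be deduced from their theorem. The freedom to choose the flow-up classes lets us avoid the geometry of the cell closures.
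\end{remark}

\subsection{Principal specialization}

In this subsection, we show that $\ps D\le0$ by comparing both sides with the series
\[Z=q^d\prod_{i\in J}\ps\mathsf{e}_{w(i)},\qquad\text{where}\quad
\ps\mathsf{e}_m=\sum_{0\le k_1<\cdots<k_m}q^{k_1+\cdots+k_m}.\]

\begin{lemma}\label{pscolor}
We have $\ps\csf_q(h)=Z$.
\end{lemma}

\begin{proof}
Color the vertices in decreasing order. When we reach $i$, its colored neighbors are the $j\in J$ with $i<j\le h(i)$. Any two of them are adjacent, since $i<j<j'\le h(i)$ implies $j'\le h(j)$. So they carry exactly $m=h(i)-i$ colors, each once, and $\gamma(i)$ can be any set of $w(i)$ of the remaining colors.

If $k$ is the $l$-th smallest remaining color, then $k-l$ of the $m$ forbidden colors are smaller than $k$ and $m-k+l$ are larger. Putting $k$ into $\gamma(i)$ therefore creates $m-k+l$ ascents, and it contributes the factor
\[q^{m-k+l}\ps x_k=q^m\,q^{l-1}.\]
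The sum over all choices of $\gamma(i)$ is $q^{w(i)m}\ps\mathsf{e}_{w(i)}$, whatever the earlier choices were. By \eqref{e:d}, the product over $i\in J$ is $Z$.
\end{proof}

\begin{lemma}\label{psgeom}
We have $\ps\omega\cF(h)=P(\Alt_{S_n}M)\le Z$.
\end{lemma}

\begin{proof}
Choose a graded $S_n$-equivariant section of $M\to H$. As $M$ is free, it induces an isomorphism $R\otimes H\cong M$ of graded $S_n$-modules. Each $S_n$-orbit of monomials in $R$ contains exactly one monomial $t_1^{c_1-1}\cdots t_n^{c_n-1}$ with $c$ weakly increasing, and the stabilizer of this monomial is $S_c$. An element of $\Alt_{S_n}(R\otimes H)$ is determined by its coefficients at these monomials, which can be chosen freely in the spaces $\Alt_{S_c}H$. By \eqref{e:monomial}, we get
\[P(\Alt_{S_n}M)=\sum_cP(\Alt_{S_c}H)\,q^{(c_1-1)+\cdots+(c_n-1)}=\ps\omega\cF(h).\]

For the inequality, fix $v\in\Omega$ and let $G\cong\prod_{i\in J}S_{w(i)}$ be its stabilizer. Let $p\in\Alt_{S_n}M$. By \eqref{e:dot}, $p_{\sigma v}=\sgn(\sigma)\sigma(p_v)$ for all $\sigma\in S_n$. Hence $p$ is determined by $p_v$, and $p_v\in\Alt_GR$. For $(a,b)\in E(v)$, the form $t_b-t_a$ divides $p_v+\tau_{ab}(p_v)$ by \eqref{e:gkm}. Setting $t_a=t_b$, we see that it divides $p_v$. Thus
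\[p_v=g\prod_{(a,b)\in E(v)}(t_b-t_a)\quad\text{for some }g\in R.\]
The product is $G$-invariant of degree $d$, so $g\in\Alt_GR$. Therefore
\[P(\Alt_{S_n}M)\le q^dP(\Alt_GR).\]
Finally, $\Alt_GR$ has a basis of antisymmetrized monomials, indexed by the choices of a set of $w(i)$ distinct exponents for each $i\in J$. So $q^dP(\Alt_GR)=Z$.
\end{proof}

The proof of Theorem \ref{main} is now complete. Since $D=0$, the classes of Proposition \ref{regular} account for every copy of the sign representation, and we obtain the following.

\begin{corollary}\label{basis}
The classes $\sum_{\sigma\in S_c}\sgn(\sigma)\,\sigma\cdot\xi_\gamma$, for the proper colorings $\gamma$ with $x_\gamma=x_c$, form a basis of $\Alt_{S_c}H^*(X_h)$.
\end{corollary}

\begin{remark}\label{r:ps}
(1) For ordinary $h$, Lemma \ref{pscolor} reads $\ps\csf_q(h)=q^{|E|}/(1-q)^n$. This case is a form of a known fact. Shareshian and Wachs \cite{SW} expressed the principal specialization by permutation statistics, and observed that their sum is Mahonian by a theorem of Kasraoui \cite{Kas}.

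(2) Young subgroups are used to extract monomial coefficients in both \cite{BC} and \cite{GP}. See also \cite{LPS} for restrictions to parabolic subgroups in other Lie types. For ordinary $h$, the decomposition of $M$ along a Young subgroup and the description of $\Alt_{S_n}M$ go back to Guay-Paquet \cite{GP}. His proof identifies all the pieces of the decomposition, including those of improper colorings, in terms of smaller Hessenberg varieties. It also checks compatibility with products and finds the multiplicity of the sign representation in $H$. None of these three steps is needed here. In particular, we never examine the orbits which do not come from proper colorings, because the specialization shows that they contribute nothing.
\end{remark}

\begin{thebibliography}{DMPS}

\bibitem[AN]{AN} A. Abreu and A. Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A 180 (2021), 105407.

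\bibitem[BB1]{BB1} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) 98 (1973), 480--497.

\bibitem[BB2]{BB2} A. Bia\l ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 24 (1976), 667--674.

\bibitem[BC]{BC} P. Brosnan and T. Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018), 955--1001.

\bibitem[BHL]{BHL} P. Brosnan, J. Hong and D. Lee, \emph{Hessenberg character}, arXiv:2611.06852.

\bibitem[CHL]{CHL} S. Cho, J. Hong and E. Lee, \emph{Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties}, arXiv:2008.12500.

\bibitem[DMPS]{DMPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992), 529--534.

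\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[GP]{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem[GZ]{GZ} V. Guillemin and C. Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.

\bibitem[HMS]{HMS} T. Horiguchi, M. Masuda and T. Sato, \emph{Modular law through GKM theory}, arXiv:2310.16235.

\bibitem[Hwa]{Hwa} B.-H. Hwang, \emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[Kas]{Kas} A. Kasraoui, \emph{A classification of Mahonian maj-inv statistics}, Adv. in Appl. Math. 42 (2009), 342--357.

\bibitem[KL]{KL} Y.-H. Kiem and D. Lee, \emph{Birational geometry of generalized Hessenberg varieties and the generalized Shareshian-Wachs conjecture}, arXiv:2208.12282, version dated February 14, 2024.

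\bibitem[LPS]{LPS} H.-C. Liao, M. Precup and J. Shareshian, \emph{Restrictions of the dot action representation}, arXiv:2610.04110.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[PS]{PS} M. Precup and E. Sommers, \emph{Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, arXiv:2201.13346.

\bibitem[SW]{SW} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016), 497--551.

\bibitem[Tym]{Tym} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 365--384.

\end{thebibliography}

\end{document}
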